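\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bR}{\mathbb R}
\newcommand{\tT}{\widetilde T}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[An elementary proof of functional correlation decay]
{An elementary proof of functional correlation decay for intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lepp\"anen's functional correlation bound for
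time-dependent compositions of Pomeau--Manneville maps. The proof uses only
calculus and the fact that the transfer operators preserve decreasing
functions. It gives the optimal rate, with no logarithmic factor. We also show
that the original statement needs a correction when observation times are
repeated, and we prove the corrected statement.
\end{abstract}

\maketitle

\section{Introduction}

A functional correlation bound says that pieces of a trajectory separated by
long time gaps are almost independent, when tested against a function that is
Lipschitz in each variable. Lepp\"anen \cite{L17} proved such a bound for
compositions of intermittent maps, and used it to obtain rates in the
multivariate central limit theorem by the methods of Stein and Rio. The bound
has since been used for other limit theorems; a recent example is \cite{FW26}.

The proof in \cite{L17} rests on the theory of randomly perturbed transfer
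operators developed in \cite{LSV99,AHNTV15}. Here we prove the bound from the
definition of the maps. No random perturbation, induced map, distortion
estimate or renewal theorem is needed, and the proof quotes no result from the
literature.

\subsection{Some notation}
We write $m$ for Lebesgue measure on $[0,1]$ and $m(f)=\int_0^1 f\,dm$.
The words \emph{increasing} and \emph{decreasing} are meant in the weak sense.
The arguments of a function $F:[0,1]^{k+1}\to\bR$ are numbered $0,\dots,k$.
We put $\|F\|_\infty=\sup|F|$, and let $\Lip(F;j)$ be the Lipschitz constant
of $F$ in argument $j$, uniformly in the other arguments. For a function of
one variable, $\|f\|_{\Lip}=\|f\|_\infty+\Lip(f)$.

Throughout, $\beta\in(0,1)$ is fixed (it is called $\beta_*$ in \cite{L17}),
and
\[
\gamma=\frac1\beta-1 .
\]
The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $\beta$.

\subsection{The intermittent maps}
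For $0<\alpha<1$, consider the map
\[
T_\alpha(x)=
\begin{cases}
x\bigl(1+(2x)^\alpha\bigr), & 0\le x<1/2,\\
2x-1, & 1/2\le x\le 1,
\end{cases}
\]
of Liverani, Saussol and Vaienti \cite{LSV99}. A sequence $T_n=T_{\alpha_n}$,
$n\ge1$, is \emph{admissible} if $0<\alpha_n\le\beta$ for all $n$. We set
$\tT_n=T_n\circ\dots\circ T_1$ and $\tT_0=\mathrm{id}$.

Initial densities are taken from the cone $\cC_*$ of \cite{LSV99}. It consists
of the continuous, nonnegative, decreasing, integrable functions $f$ on
$(0,1]$ such that $x^{\beta+1}f(x)$ is increasing and
$f(x)\le 2^\beta(2+\beta)x^{-\beta}m(f)$. All we use about a probability
density $h\in\cC_*$ is that
\begin{equation}\label{eq:cone}
h \text{ is decreasing}\qquad\text{and}\qquad h(x)\le 6x^{-\beta}.
\end{equation}

\subsection{Functional correlation decay}
We shall prove the following theorem.

\begin{thm}\label{thm:main}
Let $(T_n)_{n\ge1}$ be admissible, and let $0=n_0\le n_1\le\dots\le n_k$ and
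$0\le l_1<\dots<l_p<k$ be integers. Let $F:[0,1]^{k+1}\to\bR$ be a bounded
Borel function that is Lipschitz in each of the arguments $0,\dots,l_p$, and
put
\begin{equation}\label{eq:Lambda}
\Lambda=\max_{t\ge0}\sum_{j\le l_p:\ n_j=t}\Lip(F;j).
\end{equation}
With $\sigma(j)=\#\{i: l_i<j\}$, define
\[
H(x_0,\dots,x_p)=
F\bigl(\tT_{n_0}x_{\sigma(0)},\tT_{n_1}x_{\sigma(1)},\dots,
\tT_{n_k}x_{\sigma(k)}\bigr).
\]
If $\mu,\mu_1,\dots,\mu_p$ are probability measures with densities in $\cC_*$,
then
\begin{multline}\label{eq:main}
\left|\int H(x,\dots,x)\,d\mu(x)
-\idotsint H(x_0,\dots,x_p)\,d\mu(x_0)\,d\mu_1(x_1)\cdots d\mu_p(x_p)\right|\\
\lesssim\bigl(\|F\|_\infty+\Lambda\bigr)
\sum_{i=1}^p\bigl(n_{l_i+1}-n_{l_i}+1\bigr)^{-\gamma}.
\end{multline}
\end{thm}

This differs from \cite[Theorem 1.1]{L17} in two ways. First, the rate there
is $\rho(n)=n^{-\gamma}(\log n)^{1/\beta}$, with $\rho(0)=\rho(1)=1$. Since
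$(n+1)^{-\gamma}\lesssim\rho(n)$, our rate is stronger. It is optimal already
for pair correlations of the single map $T_\beta$, by Gou\"ezel's asymptotics
\cite{G04}.

Second, \cite{L17} has $\max_{j\le l_p}\Lip(F;j)$ in place of $\Lambda$. The
two quantities are equal when the times $n_0,\dots,n_{l_p}$ are distinct, which
the proof in \cite{L17} tacitly assumes. They differ by a factor of at most
$R$ when no time occurs more than $R$ times. For unrestricted repetitions the
statement with the maximum is false, as we show in Section \ref{sec:ties}.

The correction does not affect the normal approximation theorems of
\cite{L17}, whose proofs repeat each time only a bounded number of times. Nor
does it affect the multicorrelation bound \cite[Corollary 1.2]{L17}, which now
holds with the optimal rate.

\begin{cor}
Let $(T_n)$, $(n_j)$ and $\mu$ be as above, and let $0\le l<k$. Suppose that
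$f_0,\dots,f_l$ are Lipschitz and $f_{l+1},\dots,f_k$ are bounded and Borel.
Then
\[
\biggl|\operatorname{Cov}_\mu\biggl(\prod_{j\le l}f_j\circ\tT_{n_j},\
\prod_{j>l}f_j\circ\tT_{n_j}\biggr)\biggr|
\lesssim(n_{l+1}-n_l+1)^{-\gamma}
\prod_{j\le l}\|f_j\|_{\Lip}\prod_{j>l}\|f_j\|_\infty .
\]
\end{cor}

Indeed, take $p=1$, $l_1=l$, $\mu_1=\mu$ and
$F(y_0,\dots,y_k)=\prod_j f_j(y_j)$. Expanding the product of norms on the
right shows that it is at least $\|F\|_\infty+\sum_{j\le l}\Lip(F;j)$.

\subsection{The method and earlier work}
To compare two decreasing densities, we push both forward and from time to
time subtract the same constant from each. Suppose that mass $M$ remains. By
the bound in \eqref{eq:cone}, which persists in integrated form, most of this
mass lies at distance at least of order $M^{1/(1-\beta)}$ from the neutral
fixed point. It escapes within a time of order $M^{-1/\gamma}$, after which a
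fixed fraction of $M$ can be subtracted. The waiting times form a geometric
series, and this gives the rate $n^{-\gamma}$.

The use of decreasing densities and lower bounds for maps with convex branches
goes back to Lasota and Yorke \cite{LY82}. The cone of decreasing functions
with $\int_0^x f\le Ax^{1-\beta}m(f)$ was used for intermittent maps by Murray
\cite{M10}, and \eqref{eq:LY} below is an iterated form of its invariance.
Subtracting common mass is the usual coupling method; see \cite{OSY09}. The
closest arguments that we know are those of Cui \cite{C21} and of Cui and
Lepp\"anen \cite{CL26}. They couple decreasing densities for convex maps that
expand at the origin, uniformly or on average, and obtain exponential memory
loss. In \cite{CL26} one controls the height $f(0+)$ over blocks of fixed
length. We control $\int_0^x f$ over blocks of growing length, and we couple
the densities conditioned on all cylinders at once. Blocks of varying length
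appear, for cone contraction on towers, in \cite{BM05}.

From \cite{L17} we keep the reduction in Section \ref{sec:proof}: cut the gap
in the middle, freeze the past on cylinders, and induct on $p$. The
observations that the leftmost cylinder is the longest and that conditional
densities are pushed forward to decreasing functions are also from there.

The rate $n^{-\gamma}$ is known in closely related statements. Korepanov and
Lepp\"anen \cite{KL21} proved it for memory loss, removing the logarithm from
\cite{AHNTV15} by means of inducing, distortion bounds and coupling at return
times. Fleming-V\'azquez \cite{F22} proved a functional correlation bound with
the optimal rate for a single map modelled by a Young tower, using operator
renewal theory. A related bound for nonuniformly expanding interval maps is in
\cite[Section 6]{LNN25}. Our contribution is the elementary proof.

\section{Preliminaries}

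Fix an admissible sequence $(T_n)_{n\ge1}$. In this section $\alpha$ always
lies in $(0,\beta]$.

\subsection{Inverse branches}
The inverse branches of $T_\alpha$ are $w(x)=(1+x)/2$ and the inverse
$v_\alpha:[0,1]\to[0,1/2]$ of $y\mapsto y(1+(2y)^\alpha)$. On $[0,1/2]$ the
last map has an increasing derivative with values in $[1,3]$, and
$(2y)^\beta\le(2y)^\alpha\le1$. Hence $v_\alpha$ is increasing and concave,
and, with $v=v_\beta$,
\begin{equation}\label{eq:branch}
v_\alpha'\ge\tfrac13,\qquad \tfrac12x\le v_\alpha(x)\le v(x).
\end{equation}

For $s\ge0$, let $\cP_s$ be the collection of \emph{cylinders}
\[
I=u_1\circ\dots\circ u_s\bigl((0,1)\bigr),\qquad u_i\in\{v_{\alpha_i},w\}.
\]
These $2^s$ intervals partition $[0,1]$ up to a finite set. Write $v^n$ for the
$n$th iterate of $v$, and put
\[
a_n=v^n(1),\qquad A=\frac{2}{1-\beta}.
\]

\begin{lem}\label{lem:branch}
For $n\ge0$ and $0<x\le1$,
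\begin{equation}\label{eq:orbit}
a_n\lesssim(n+1)^{-1/\beta},\qquad \sum_{j\ge0}v^j(x)\le Ax^{1-\beta}.
\end{equation}
Moreover, $m(\tT_tI)\le a_{s-t}$ whenever $I\in\cP_s$ and $0\le t\le s$.
\end{lem}

\begin{proof}
By \eqref{eq:branch}, $x-v(x)=v(x)(2v(x))^\beta\ge\frac12x^{1+\beta}$. The mean
value theorem then gives
\[
v(x)^{-\beta}-x^{-\beta}\ge\beta/2,\qquad
x^{1-\beta}-v(x)^{1-\beta}\ge x/A.
\]
Summing these inequalities along an orbit of $v$ proves \eqref{eq:orbit}.

Since $v_\alpha$ is concave and $v_\alpha(0)=0$, it maps an interval of length
$d$ to one of length at most $v_\alpha(d)\le v(d)$. For $w$ the image has length
$d/2\le v(d)$. Apply this $s-t$ times to
$\tT_tI=u_{t+1}\circ\dots\circ u_s((0,1))$.
\end{proof}

\subsection{Transfer operators on decreasing functions}
The transfer operator of $T_\alpha$ is
\[
\cL_\alpha f=v_\alpha'\cdot f\circ v_\alpha+\tfrac12\,f\circ w .
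\]
It is positive, preserves integrals, does not increase the $L^1$ norm, and
satisfies $m(f\cdot\varphi\circ T_\alpha)=m(\cL_\alpha f\cdot\varphi)$ for
bounded $\varphi$. Set $\tL_n=\cL_{\alpha_n}\cdots\cL_{\alpha_1}$, with $\tL_0$
the identity.

Let $\cD$ be the set of nonnegative, decreasing, integrable functions on
$(0,1)$. Any composition $u$ of inverse branches is increasing and concave, so
$u'\cdot f\circ u\in\cD$ when $f\in\cD$. Consequently
\begin{equation}\label{eq:monotone}
\cL_\alpha f\in\cD\quad\text{and}\quad\tL_s(\one_If)\in\cD
\qquad\text{for all } f\in\cD,\ I\in\cP_s .
\end{equation}
Let $r\ge1$ be the least integer with $Aa_r^{1-\beta}\le\frac12$. It depends
only on $\beta$.

\begin{lem}\label{lem:lower}
Let $f\in\cD$, and let $\cL$ be a product of $n\ge0$ operators $\cL_\alpha$,
with possibly different parameters. Then
\begin{equation}\label{eq:LY}
\int_0^x\cL f\le\int_0^{v^n(x)}f+Ax^{1-\beta}m(f),\qquad 0<x\le1.
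\end{equation}
If $n\ge r$, then also
\begin{equation}\label{eq:lower}
\inf\cL f\ge3^{-r}\left(\frac12m(f)-\int_0^{a_n}f\right).
\end{equation}
\end{lem}

\begin{proof}
Since $f$ is decreasing, $f\le2m(f)$ on $[1/2,1)$. Therefore
\[
\int_0^x\cL_\alpha f=\int_0^{v_\alpha(x)}f+\int_{1/2}^{(1+x)/2}f
\le\int_0^{v(x)}f+x\,m(f).
\]
Iterating gives
$\int_0^x\cL f\le\int_0^{v^n(x)}f+m(f)\sum_{j<n}v^j(x)$, and \eqref{eq:LY}
follows from \eqref{eq:orbit}.

Now let $n\ge r$, and let $\varphi\in\cD$ be the image of $f$ under the first
$n-r$ operators. In the last $r$ operators keep only the left branch. By
\eqref{eq:branch}, this gives $\cL f\ge3^{-r}\varphi(a_r)$ everywhere.
Monotonicity of $\varphi$ and \eqref{eq:LY} at $x=a_r$ yield
\[
\varphi(a_r)\ge\int_{a_r}^1\varphi=m(f)-\int_0^{a_r}\varphi
\ge\frac12m(f)-\int_0^{a_n}f. \qedhere
\]
\end{proof}

A probability density $h\in\cC_*$ satisfies $\int_0^xh\le3Ax^{1-\beta}$ by
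\eqref{eq:cone}. Since $v^t(x)\le x$, inequality \eqref{eq:LY} shows that
\begin{equation}\label{eq:envelope}
\int_0^x\tL_th\le4Ax^{1-\beta}\qquad\text{for all } t\ge0,\ 0<x\le1 .
\end{equation}

\subsection{Memory loss for conditional densities}
The next lemma is the main step. Its case $s=0$ is the optimal memory loss
bound for densities in $\cC_*$.

\begin{lem}\label{lem:memory}
Let $h,g\in\cC_*$ be probability densities, and let $d\mu=h\,dm$. For all
$s,n\ge0$,
\[
\sum_{I\in\cP_s}\bigl\|\tL_{s+n}\bigl(\one_Ih-\mu(I)g\bigr)\bigr\|_1
\lesssim(n+1)^{-\gamma}.
\]
\end{lem}

\begin{proof}
Put $c=3^{-r}/4$ and $q=1-c$. For $j\ge0$, let $b_j$ be the least nonnegative
integer with
\begin{equation}\label{eq:block}
32A\,a_{b_j}^{1-\beta}\le q^j .
\end{equation}
Then $b_j\ge r$, and $b_j\lesssim q^{-j/\gamma}$ because
$a_n^{1-\beta}\lesssim(n+1)^{-\gamma}$. Set $t_0=0$ and $t_{j+1}=t_j+b_j$. We
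construct functions $h_I^j,g_I^j\in\cD$, for $I\in\cP_s$ and $j\ge0$, such that
\begin{enumerate}
\item[(i)] $h_I^j-g_I^j=\tL_{s+t_j}\bigl(\one_Ih-\mu(I)g\bigr)$;
\item[(ii)] $\sum_I\bigl(h_I^j+g_I^j\bigr)\le\tL_{s+t_j}(h+g)$;
\item[(iii)] $M_j:=\sum_Im(h_I^j)\le q^j$.
\end{enumerate}
Note that (i) implies $m(h_I^j)=m(g_I^j)$.

By \eqref{eq:monotone}, we can start with $h_I^0=\tL_s(\one_Ih)$ and
$g_I^0=\mu(I)\tL_sg$. Given the functions at stage $j$, let $\cL$ be the
product of the next $b_j$ transfer operators, so that
$\tL_{s+t_{j+1}}=\cL\,\tL_{s+t_j}$. Define
\[
d_I=\min\bigl\{\inf\cL h_I^j,\ \inf\cL g_I^j\bigr\}\ge0,\qquad
h_I^{j+1}=\cL h_I^j-d_I,\qquad g_I^{j+1}=\cL g_I^j-d_I .
\]
The new functions lie in $\cD$ and satisfy (i) and (ii). By \eqref{eq:lower},
\[
d_I\ge2c\,m(h_I^j)-4c\int_0^{a_{b_j}}\bigl(h_I^j+g_I^j\bigr).
\]
Summing over $I$ and using (ii), \eqref{eq:envelope} and \eqref{eq:block}, we
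get
\[
\sum_Id_I\ge2cM_j-32cA\,a_{b_j}^{1-\beta}\ge2cM_j-cq^j .
\]
Hence $M_{j+1}=M_j-\sum_Id_I\le(1-2c)M_j+cq^j\le q^{j+1}$, which is (iii).

Given $n$, choose $j$ with $t_j\le n<t_{j+1}$. Transfer operators do not
increase the $L^1$ norm, so by (i) and (iii) the sum in the lemma is at most
$2q^j$. Finally,
\[
n+1\le t_{j+1}\lesssim\sum_{i=0}^jq^{-i/\gamma}\lesssim q^{-j/\gamma},
\]
so that $q^j\lesssim(n+1)^{-\gamma}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose first that $p=1$. Write $l=l_1$, $N=n_{l+1}-n_l$ and
$s=n_l+\lfloor N/2\rfloor$, and let $h,g$ be the densities of $\mu,\mu_1$.
Choose a point $x_I$ in each $I\in\cP_s$. For $x\in I$ and any $y$, changing one
argument of $F$ at a time and using Lemma \ref{lem:branch} gives
\begin{equation}\label{eq:freeze}
|H(x,y)-H(x_I,y)|\le\sum_{j=0}^l\Lip(F;j)\,a_{s-n_j}
\le\Lambda\sum_{i\ge\lfloor N/2\rfloor}a_i
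\lesssim\Lambda(N+1)^{-\gamma}.
\end{equation}
In the second inequality we grouped together the terms with the same $n_j$.

In both $\int H(x,x)\,d\mu(x)$ and $\iint H(x,y)\,d\mu(x)\,d\mu_1(y)$, replace
the first argument $x\in I$ by $x_I$. By \eqref{eq:freeze}, the error is
$\lesssim\Lambda(N+1)^{-\gamma}$. The difference of the two integrals becomes
\[
S=\sum_{I\in\cP_s}\int_0^1H(x_I,y)\,\bigl(\one_Ih-\mu(I)g\bigr)(y)\,dy .
\]
The function $H(x_I,y)$ depends on $y$ only through $\tT_{n_{l+1}}y$. That is,
$H(x_I,\cdot)=G_I\circ\tT_{n_{l+1}}$ for a Borel function $G_I$ with
$|G_I|\le\|F\|_\infty$. By duality and Lemma \ref{lem:memory} with
$n=n_{l+1}-s\ge N/2$,
\[
|S|\le\|F\|_\infty\sum_{I\in\cP_s}
\bigl\|\tL_{n_{l+1}}\bigl(\one_Ih-\mu(I)g\bigr)\bigr\|_1
\lesssim\|F\|_\infty(N+1)^{-\gamma}.
\]
This proves \eqref{eq:main} for $p=1$, with a constant $C=C(\beta)$.

The general case follows by induction on $p$, with the same $C$. Apply the
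case $p=1$ at the gap $l_p$, with the measures $\mu$ and $\mu_p$. It replaces
$\int H(x,\dots,x)\,d\mu(x)$ by
\[
\iint H(x,\dots,x,x_p)\,d\mu(x)\,d\mu_p(x_p),
\]
with an error of at most
$C(\|F\|_\infty+\Lambda)(n_{l_p+1}-n_{l_p}+1)^{-\gamma}$. For each fixed $x_p$,
apply the induction hypothesis, with the gaps $l_1,\dots,l_{p-1}$, to
\[
(y_0,\dots,y_{l_p})\mapsto
F\bigl(y_0,\dots,y_{l_p},\tT_{n_{l_p+1}}x_p,\dots,\tT_{n_k}x_p\bigr).
\]
Its supremum norm and its constant \eqref{eq:Lambda} do not exceed those of
$F$. Integrating with respect to $\mu_p$ and adding the two errors gives
\eqref{eq:main}. \qed

\section{Repeated times}\label{sec:ties}

We show that $\Lambda$ cannot be replaced by $\max_{j\le l_p}\Lip(F;j)$ if
times may be repeated without restriction. Take any admissible sequence, $p=1$
and $\mu=\mu_1=m$, and fix $n\ge1$. The measure $(\tT_n)_*m$ has no atoms, so
there is a Borel function $\psi:[0,1]\to\{-1,1\}$ with $m(\psi\circ\tT_n)=0$.
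Choose a Lipschitz function $\varphi:[0,1]\to[-1,1]$ with
$\|\varphi-\psi\circ\tT_n\|_1\le\frac12$, and an integer
$l\ge\max\{1,\Lip(\varphi)\}$. Let $l_1=l$, $n_0=\dots=n_l=0$, $n_{l+1}=n$, and
\[
F(y_0,\dots,y_{l+1})=
\varphi\Bigl(\frac{y_0+\dots+y_l}{l+1}\Bigr)\,\psi(y_{l+1}).
\]
Then $\|F\|_\infty\le1$ and $\Lip(F;j)\le1$ for all $j\le l$. However,
$H(x,y)=\varphi(x)\psi(\tT_ny)$, so
\[
\int H(x,x)\,dx\ge\tfrac12,\qquad \iint H(x,y)\,dx\,dy=0 .
\]
As $n$ is arbitrary, no bound of the form
$C(\beta)\bigl(\|F\|_\infty+\max_{j\le l}\Lip(F;j)\bigr)\varepsilon_n$ with
$\varepsilon_n\to0$ can hold.

\end{document}
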